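\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sF}{\mathcal{F}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\textsc{Sharp Bounds on the Distribution of Treatment Effects under Mutual Stochastic Increasingness}}

\vspace{2ex}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{1ex}
\noindent\textbf{Abstract.}
We derive the sharp lower bound on the share of individuals who benefit from a treatment when each potential outcome is stochastically increasing in the other, the assumption proposed by Frandsen and Lefgren (2021). For arbitrary marginal distributions, the bound equals the largest average treatment effect on a monotone transformation of the outcome whose mean oscillation is at most one on every interval. The same formula gives both sharp bounds on the distribution function of the treatment effect. The proof applies the Fr\'echet--Hoeffding inequality, which also gives the persuasion-rate bound of Jun and Lee (2025), at every outcome threshold and determines how the resulting two-by-two tables can be joined. We also obtain closed forms, including one for the normal location model, and a finite-sample confidence bound.

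\section{Introduction}

A policy can raise the average outcome while harming many of those who receive it. Researchers therefore often ask for the \emph{benefit rate}, the share of individuals whose outcome is higher with treatment than without. An experiment identifies only the two marginal distributions, and the bounds that these imply are usually wide. \citet{FL21} proposed to narrow them by assuming that each potential outcome is stochastically increasing in the other. They obtained sharp bounds conditional on one potential outcome, and averaged them to bound the benefit rate. The averaged bounds need not be sharp. The sharp bounds have been available only as the value of a search over all admissible copulas, to be approximated numerically. This paper solves that optimization problem.

Our problem is related to the analysis of binary outcomes in \citet{JL25}. They bound the share of individuals who are moved by the treatment using only the two marginal probabilities, and they establish sharpness by completing a table of latent types. A real-valued outcome generates one such binary problem at every threshold. An individual benefits exactly when she is ``persuaded'' to cross some threshold. The task is to add up the persuaded shares without counting anyone too often, and we find the exact rule for doing so.

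For ordinal outcomes, we show that the individuals who benefit can always be rearranged into groups, each of which has independent potential outcomes restricted to an interval and to the event of benefiting. The rearrangement changes neither the benefit rate nor the persuaded share at any threshold. Conversely, the smallest collection of groups that accounts for the required persuaded shares can always be completed to an admissible joint distribution.

For general outcomes, this leads to a formula. Let $Y_0'$ and $Y_1'$ be independent draws from the two marginals. The sharp lower bound on the benefit rate is
\[
\sup_h\ \Exp\bigl[h\{Y(1)\}-h\{Y(0)\}\bigr],
\]
where $h$ ranges over the bounded nondecreasing functions such that
\[
\Exp\bigl\{h(Y_1')-h(Y_0')\ \big|\ Y_0',Y_1'\in I,\ Y_0'<Y_1'\bigr\}\le 1
\quad\text{for every interval } I.
\]
No condition is imposed on the marginals. Under a shape condition, we evaluate the supremum in closed form. It is then the integral of the forward persuasion bound over a lower tail plus the integral of the backward persuasion bound over an upper tail.

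We also give a confidence bound that is valid in finite samples, and we work through three examples. In the uniform location model, the ratio of the sharp bound to the averaged bound of \citet{FL21} tends to two as the shift becomes small.

Without restrictions on dependence, our problem is a question of Kolmogorov that was answered by \citet{Makarov81}, \citet{Ruschendorf82}, and \citet{FNS87}. Its implications for treatment effects are developed by \citet{HSC97}, \citet{FanPark10}, \citet{LDD18}, \citet{FirpoRidder19}, and \citet{KajiCao23}. \citet{WD90} allow for a known lower bound on the copula, and \citet{Kim14} for restrictions on the support. Stochastic increasingness, which goes back to \citet{Lehmann66}, is of neither kind. Recent sharp bounds on joint counterfactual probabilities include \citet{ShuLi26}, for multivalued treatments, and \citet{Tabri26}, for selectively observed outcomes. We are not aware of an earlier formula for the sharp bounds under the assumption of \citet{FL21}.

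The persuasion rate was formalized as a causal parameter by \citet{JL23}. Its forward and backward versions are due to \citet{JL24}, and \citet{JL25} study it in regression discontinuity designs. Those papers concern binary outcomes, for which stochastic increasingness does not improve the lower bound. Its identifying power comes from the links among thresholds.

Section~\ref{sec:iden} contains the identification results, and Section~\ref{sec:est} treats estimation and inference. Section~\ref{sec:ex} presents the examples, and Section~\ref{sec:concl} concludes. The theorems are proved in Appendix~\ref{sec:proofs}.

\section{Identification}\label{sec:iden}

Let $Y(0)$ and $Y(1)$ be real-valued potential outcomes with distribution functions $F_0$ and $F_1$, which we treat as known. They are identified in a randomized experiment, at the cutoff of a sharp regression discontinuity design, and for local compliers in a fuzzy design \citep{FFM12}. The parameter of interest is the benefit rate
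\[
\beta:=\Pr\{Y(1)>Y(0)\}.
\]

\begin{assumption}[Mutual Stochastic Increasingness]\label{ass:si}
For every $y$, both $\Pr\{Y(1)>y\mid Y(0)=x\}$ and $\Pr\{Y(0)>y\mid Y(1)=x\}$ have versions that are nondecreasing in $x$.
\end{assumption}

We call a joint distribution \emph{admissible} if it has marginals $F_0$ and $F_1$ and satisfies Assumption~\ref{ass:si}. Independence and rank invariance are both admissible. Sharpness always refers to the class of admissible distributions.

Fix a threshold $y$, and consider the binary outcomes $\one\{Y(d)>y\}$. The share persuaded at $y$ is $\Pr\{Y(0)\le y<Y(1)\}$. Lemma~1 of \citet{JL25}, an application of the Fr\'echet--Hoeffding inequality, gives
\begin{equation}\label{eq:JL}
\Pr\{Y(0)\le y<Y(1)\}\ \ge\ D(y):=F_0(y)-F_1(y).
\end{equation}
Write $x^+:=\max\{x,0\}$ and $0/0:=0$. The forward persuasion rate conditions on $Y(0)\le y$, and the backward rate conditions on $Y(1)>y$. By \eqref{eq:JL}, they are bounded below by
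\[
\theta_F(y):=\frac{D(y)^+}{F_0(y)}
\qquad\text{and}\qquad
\theta_B(y):=\frac{D(y)^+}{1-F_1(y)}.
\]
The existing lower bounds on $\beta$ are Makarov's bound $\sup_y D(y)^+$ and the averaged bounds $\int\theta_F\,dF_0$ and $\int\theta_B\,dF_1$ that follow from \citet{FL21}.

\subsection{Ordinal Outcomes}

Suppose first that the outcomes take values in $\{1,\dots,n\}$. Let $p_i:=\Pr\{Y(0)=i\}$, $q_j:=\Pr\{Y(1)=j\}$, and $D_k:=D(k)$. Zero probabilities are allowed. A \emph{block} is a set of consecutive integers $I=[a,b]$ with $1\le a<b\le n$. For $k=1,\dots,n-1$, define
\[
A_I:=\sum_{a\le i<j\le b}p_iq_j,
\qquad
B_{Ik}:=\sum_{a\le i\le k<j\le b}p_iq_j .
\]
If the potential outcomes were independent, $A_I$ would be the share who benefit and have both outcomes in $I$, and $B_{Ik}$ would be the part of this share that is persuaded at $k$.

\begin{theorem}\label{thm:ordinal}
Suppose that the outcomes take values in $\{1,\dots,n\}$. Then the smallest value of $\beta$ over admissible distributions is
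\begin{equation}\label{eq:pack}
\max\Bigl\{\sum_k\nu_kD_k:\ \nu\ge0,\ \ \sum_k\nu_kB_{Ik}\le A_I\ \text{for every block } I\Bigr\},
\end{equation}
which is also equal to
\begin{equation}\label{eq:cover}
\min\Bigl\{\sum_Ic_IA_I:\ c\ge0,\ \ \sum_Ic_IB_{Ik}\ge D_k\ \text{for every } k\Bigr\}.
\end{equation}
\end{theorem}

Problem \eqref{eq:cover} finds the mixture of blocks with the least mass that supplies the persuaded share required by \eqref{eq:JL} at each threshold. It differs from the original problem in two ways. It allows only mixtures of blocks among those who benefit, although admissible distributions need not have this form. It also ignores everyone who does not benefit, and does not even require the mixture to fit within the marginals. Theorem~\ref{thm:ordinal} says that neither change affects the value. When $n=2$, the value is $D_1^+$, the bound of \citet{JL25}.

\subsection{General Outcomes}

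Let $Y_0'\sim F_0$ and $Y_1'\sim F_1$ be independent. For an interval $I\subseteq\mathbb R$ of any kind, let $E_I$ be the event $\{Y_0',Y_1'\in I,\ Y_0'<Y_1'\}$, and define
\[
A(I):=\Pr(E_I),\qquad M_h(I):=\Exp\bigl[\{h(Y_1')-h(Y_0')\}\one(E_I)\bigr].
\]
Let $\sH$ be the set of bounded nondecreasing functions $h$ such that $M_h(I)\le A(I)$ for every interval $I$. Finally, define
\begin{equation}\label{eq:betaL}
\beta_L(F_0,F_1):=\sup_{h\in\sH}\Bigl(\int h\,dF_1-\int h\,dF_0\Bigr),
\end{equation}
which we abbreviate to $\beta_L$.

\begin{theorem}\label{thm:general}
Let $F_0$ and $F_1$ be arbitrary distribution functions.
\begin{enumerate}
\item Every admissible distribution has $\beta\ge\beta_L$, and some admissible distribution has $\beta=\beta_L$.
\item For $\delta\in\mathbb R$, let $F_{0,\delta}(y):=F_0(y-\delta)$. The values of $\Pr\{Y(1)-Y(0)\le\delta\}$ over admissible distributions form an interval with endpoints
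\[
\lim_{\epsilon\downarrow0}\beta_L(F_1,F_{0,\delta+\epsilon})
\qquad\text{and}\qquad
1-\beta_L(F_{0,\delta},F_1).
\]
The upper endpoint is attained.
\end{enumerate}
\end{theorem}

The bound has a simple reading. An average treatment effect is at most the benefit rate times the average gain of those who benefit. Under Assumption~\ref{ass:si}, this average gain is at most the largest value that it would take, within an interval, if the potential outcomes were independent. That value is identified. Each monotone rescaling $h$ of the outcome therefore yields a lower bound on $\beta$, and the theorem shows that these bounds exhaust the information in the model.

\subsection{Closed-Form Bounds}

The supremum in \eqref{eq:betaL} can often be evaluated by using the forward persuasion bound in one tail and the backward bound in the other. Individuals who move from the lower tail to the upper tail are then counted twice, while those who benefit between the tails are not counted. Under independence, the two errors cancel when the tails are cut at points $s<t$ such that
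\begin{equation}\label{eq:balance}
F_0(s)\{1-F_1(t)\}=\Pr(s<Y_0'<Y_1'\le t)>0 .
\end{equation}
Define
\[
\beta_{s,t}:=\int_{-\infty}^s\theta_F\,dF_0+\int_t^{\infty}\theta_B\,dF_1 .
\]

\begin{theorem}\label{thm:closed}
Suppose that $F_0$ and $F_1$ are continuous and that $s<t$ satisfy \eqref{eq:balance}. Then $\beta_L\ge\beta_{s,t}$. Moreover, $\beta_L=\beta_{s,t}$ if the following conditions hold.
\begin{enumerate}
\item For some $\kappa\ge0$, the function $D-\kappa F_0(1-F_1)$ is nonpositive on $[s,t]$ and nonnegative outside $[s,t]$.
\item There are continuous convex functions $\psi_F$ on $[0,F_1(s)]$ and $\psi_B$ on $[F_0(t),1]$ such that $D=F_0\,\psi_F(F_1)$ on $(-\infty,s]$ and $D=(1-F_1)\,\psi_B(F_0)$ on $[t,\infty)$.
\end{enumerate}
\end{theorem}

The ratio $D/\{F_0(1-F_1)\}$ is one minus the odds ratio of the two distribution functions. Condition (i) says that this ratio is larger in the tails than in the middle. Condition (ii) says that, in its own tail, each persuasion bound is convex in the rank of the other outcome. Both conditions involve only the marginals.

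\subsection{Relation to Existing Bounds and Mean Oscillation}

Let $\nu$ be a finite measure and $h(y)=\nu\{(-\infty,y)\}$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int h\,dF_1-\int h\,dF_0=\int D\,d\nu,
\qquad
M_h(I)=\int B(I,y)\,d\nu(y),
\end{equation}
where $B(I,y):=\Pr(Y_0'\in I,\,Y_0'\le y)\,\Pr(Y_1'\in I,\,Y_1'>y)$. Makarov's bound corresponds to a unit point mass $\nu$. The bound $\int\theta_F\,dF_0$ corresponds to $d\nu=\one(D>0)\,dF_0/F_0$, approached by truncation.

When $F_0=F_1$ is uniform, $M_h(I)/A(I)$ is the Gini mean difference of $h$ on $I$. Its supremum over $I$ is equivalent to the bounded mean oscillation seminorm of \citet{JN61}. Thus, Makarov's bound restricts the range of $h$, whereas under Assumption~\ref{ass:si} it suffices to restrict its mean oscillation. Our decomposition into blocks is analogous to the atomic decomposition of \citet{Coifman74}, although we use no result from that theory.

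\section{Estimation and Inference}\label{sec:est}

Suppose that we have i.i.d.\ samples of sizes $N_0$ and $N_1$ from $F_0$ and $F_1$, with empirical distribution functions $\hat F_0$ and $\hat F_1$. For $\alpha\in(0,1)$, let $\epsilon_d:=\{\log(2/\alpha)/(2N_d)\}^{1/2}$, and set
\[
\tilde F_0:=(\hat F_0-\epsilon_0)^+,\qquad \tilde F_1:=\min\{1,\hat F_1+\epsilon_1\}.
\]
These are distribution functions with finite support in $[-\infty,\infty]$. Let $\hat\beta_L$ be the value of \eqref{eq:pack} for these marginals, with the pooled support points as categories.

\begin{theorem}\label{thm:inference}
For all marginals and sample sizes, $\Pr(\hat\beta_L\le\beta_L)\ge1-\alpha$. If $\alpha\to0$ and $\epsilon_0,\epsilon_1\to0$ as the samples grow, then $\hat\beta_L\to\beta_L$ in probability.
\end{theorem}

Hence $[\hat\beta_L,1]$ is a confidence interval for $\beta$ under Assumption~\ref{ass:si}. It is based on uniform bands for the marginals, so it may be conservative.

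\section{Examples}\label{sec:ex}

\subsection{A Four-Point Scale}

Let $p=(0.3,0.3,0.3,0.1)$ and $q=(0.1,0.3,0.3,0.3)$, so that $D_1=D_2=D_3=0.2$. Makarov's bound is $0.2$, and both averaged bounds equal $11/30\approx0.367$. The vector $\nu=(1,0,1)$ is feasible in \eqref{eq:pack}, so $\beta\ge0.4$. Table~\ref{tb:four} shows an admissible distribution with $\beta=0.4$.

\begin{table}[htbp]
\centering
\caption{Joint Probabilities That Attain the Bound, in Thirtieths}\label{tb:four}
\begin{tabular}{c|cccc}
\hline\hline
 & $Y(1)=1$ & $Y(1)=2$ & $Y(1)=3$ & $Y(1)=4$\\ \hline
$Y(0)=1$ & 3 & 2 & 2 & 2\\
$Y(0)=2$ & 0 & 5 & 2 & 2\\
$Y(0)=3$ & 0 & 2 & 5 & 2\\
$Y(0)=4$ & 0 & 0 & 0 & 3\\ \hline
\end{tabular}
\end{table}

\subsection{A Uniform Location Shift}

Let $Y(0)$ be uniform on $[0,1]$ and $Y(1)$ uniform on $[\tau,1+\tau]$, where $0<\tau\le\sqrt2-1$. Set $s=(1+\tau)/(2+\sqrt2)$ and $t=1+\tau-s$. Then $\tau\le s<t\le1$, and \eqref{eq:balance} holds because $s^2=(t-s)^2/2$.

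The ratio $D/\{F_0(1-F_1)\}$ equals $\tau/\{y(1+\tau-y)\}$ on $[\tau,1]$ and equals one on the rest of $(0,1+\tau)$. Thus, condition (i) of Theorem~\ref{thm:closed} holds with $\kappa=\tau/(st)$. Condition (ii) holds with $\psi_F(v)=\tau/(v+\tau)$ and $\psi_B(u)=\psi_F(1-u)$. Therefore,
\[
\beta_L=2\tau\Bigl\{1+\log\frac{1+\tau}{(2+\sqrt2)\tau}\Bigr\}.
\]
Both averaged bounds equal $\tau\{1+\log(1/\tau)\}$, which is asymptotically half of $\beta_L$ as $\tau\downarrow0$. Table~\ref{tb:unif} reports some values.

\begin{table}[htbp]
\centering
\caption{Lower Bounds on the Benefit Rate for a Uniform Shift}\label{tb:unif}
\begin{tabular}{cccc}
\hline\hline
$\tau$ & Makarov & Frandsen--Lefgren & Sharp\\ \hline
0.01 & 0.010 & 0.056 & 0.088\\
0.05 & 0.050 & 0.200 & 0.282\\
0.10 & 0.100 & 0.330 & 0.434\\
0.25 & 0.250 & 0.597 & 0.691\\ \hline
\end{tabular}
\end{table}

\subsection{A Normal Location Shift}

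Let $Y(0)\sim N(0,1)$ and $Y(1)\sim N(\tau,1)$ with $\tau>0$, and let $\Phi$ and $\phi$ be the standard normal distribution function and density. Take $t=\tau-s$. Then \eqref{eq:balance} becomes
\[
\Phi(s)^2=\int_s^{\tau-s}\{\Phi(-s)-\Phi(y-\tau)\}\phi(y)\,dy .
\]
The right side is positive and decreasing for $s<\tau/2$, and it is at most $\Phi(-s)^2$. Hence there is a unique solution $s\le0$. We claim that
\[
\beta_L=2\int_{-\infty}^{s}\Bigl\{1-\frac{\Phi(y-\tau)}{\Phi(y)}\Bigr\}\phi(y)\,dy .
\]

To check the conditions of Theorem~\ref{thm:closed}, let $\lambda:=\phi/\Phi$. This function is decreasing and convex \citep{Sampford53}, and $\lambda'(y)=-\lambda(y)\{y+\lambda(y)\}$. The derivative of $\log\{\Phi/(1-\Phi)\}$ is $\lambda(y)+\lambda(-y)$, which is even and convex, and hence nondecreasing in $|y|$. It follows that $D/\{F_0(1-F_1)\}$ is nonincreasing to the left of $\tau/2$. It is also positive and symmetric about $\tau/2$, which gives (i).

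For (ii), define $\psi_F$ by $\psi_F\{F_1(y)\}=\theta_F(y)$ and $\psi_F(0)=1$, and let $\rho(y):=\lambda(y)/\lambda(y-\tau)$. Differentiation gives $\psi_F'\{F_1(y)\}=-\{1-\rho(y)\}/\Phi(y)$ and
\[
\frac{d}{dy}\,\psi_F'\{F_1(y)\}=\frac{\rho(y)}{\Phi(y)}\bigl[2\{\lambda(y-\tau)-\lambda(y)\}-\tau\bigr].
\]
For $y\le0$, convexity gives $\lambda(y-\tau)-\lambda(y)\ge-\tau\lambda'(0)=2\tau/\pi>\tau/2$. Thus, $\psi_F$ is convex on $[0,F_1(s)]$. The condition on $\psi_B$ follows by symmetry.

\section{Conclusions}\label{sec:concl}

We have found the sharp bounds on the distribution of treatment effects under mutual stochastic increasingness, for arbitrary marginals. They are obtained by weighting the persuasion bounds across thresholds, subject to one constraint for each interval. In general, the answer is a supremum over monotone functions of one variable, and it has a closed form under the conditions of Theorem~\ref{thm:closed}. Like Makarov's bounds, ours are sharp at each value of the treatment effect separately. The joint identified set at several values remains to be determined.

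\appendix
\section{Proofs}\label{sec:proofs}

Throughout, $X:=Y(0)$ and $Y:=Y(1)$. A function of $(u,v)$ is \emph{separately convex} if it is convex in each argument when the other is fixed. Separate concavity is defined in the same way. A function is \emph{bilinear} if it is affine in each argument. We draw $u$ horizontally and $v$ vertically. For a copula $C$, we write $\Pr_C$ for the law of $(X,Y)=(F_0^{-1}(U),F_1^{-1}(V))$ with $(U,V)\sim C$.

For outcomes in $\{1,\dots,n\}$, let $u_k:=F_0(k)$ and $v_k:=F_1(k)$, and define the \emph{path points}
\[
z_k:=(u_k,v_k)\quad(0\le k\le n),\qquad w_k:=(u_{k-1},v_k)\quad(1\le k\le n).
\]
They are ordered coordinatewise: $(0,0)=z_0\le w_1\le z_1\le\dots\le w_n\le z_n=(1,1)$. For a block $I=[a,b]$, let
\[
\ell_I(u,v):=(u-u_{a-1})(v_b-v),\qquad B_I(u,v):=(u-u_{a-1})^+(v_b-v)^+ ,
\]
so that $B_I(z_k)=B_{Ik}$. For weights $c\ge0$, define
\[
G_c:=\sum_Ic_IB_I,\qquad \pi^c_{ij}:=p_iq_j\sum_{I\ni i,j}c_I\quad(i<j).
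\]
The array $\pi^c$ has total mass $\sum_Ic_IA_I$. For $i\le j$, it gives mass $G_c(u_i,v_j)$ to $\{X\le i,\,Y>j\}$. Consequently,
\begin{equation}\label{eq:margins}
\sum_{j>k}\pi^c_{kj}=G_c(z_k)-G_c(w_k),\qquad
\sum_{i<k}\pi^c_{ik}=G_c(z_{k-1})-G_c(w_k).
\end{equation}
For $\nu\ge0$, let $h_j:=\sum_{k<j}\nu_k$. The slack of a constraint in \eqref{eq:pack} is
\[
S(I):=A_I-\sum_k\nu_kB_{Ik}=\sum_{i<j;\ i,j\in I}p_iq_j(1-h_j+h_i).
\]
We set $S(I):=0$ when $I$ has fewer than two elements.

\subsection{Lemmas}

The first lemma is standard; see \citet{Nelsen06} for continuous marginals.

\begin{lemma}\label{lem:copula}
A distribution is admissible if and only if it equals $\Pr_C$ for some separately concave copula $C$.
\end{lemma}

\begin{proof}
If $C$ is separately concave, then $\Pr(V\le v\mid U=u)=\partial_uC(u,v)$ is nonincreasing in $u$. Averaging it over the level sets of $F_0^{-1}$, which are intervals, shows that $\Pr(Y\le y\mid X=x)$ is nonincreasing in $x$.

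Conversely, take an admissible $(X,Y)$. Let $U=F_0(X-)+\xi_0\{F_0(X)-F_0(X-)\}$, and define $V$ from $Y$ and $\xi_1$ in the same way, where $\xi_0$ and $\xi_1$ are uniform and independent of each other and of $(X,Y)$. Then $U$ and $V$ are uniform, and $X=F_0^{-1}(U)$ and $Y=F_1^{-1}(V)$ almost surely. Since $\Pr(V\le v\mid Y)$ is nonincreasing in $Y$, its conditional expectation given $X$ is nonincreasing in $X$. This conditional expectation is $\Pr(V\le v\mid U)$. Hence the distribution function of $(U,V)$ is concave in $u$. In both directions, the other argument is treated symmetrically.
\end{proof}

\begin{lemma}\label{lem:decomp}
Let $H\ge0$ be separately convex on $[0,1]^2$, and suppose that it vanishes on the edges $u=0$ and $v=1$. Then there are weights $c\ge0$ such that $G_c=H$ at every path point.
\end{lemma}

\begin{proof}
Both functions vanish at $z_0$ and $z_n$, and the case $n=1$ is trivial. For a block $I=[a,b]$, let
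\[
R_I:=[u_{a-1},u_{b-1}]\times[v_a,v_b],\qquad Z_I:=\{w_a,z_a,w_{a+1},\dots,z_{b-1},w_b\}\subseteq R_I .
\]
We prove the following claim by induction on $b-a$. \emph{If $H\ge0$ is separately convex on $R_I$ and vanishes on its left and top edges, then $H$ agrees on $Z_I$ with a nonnegative combination of the $B_J$ with $J\subseteq I$.} The lemma is the case $I=[1,n]$.

On $R_I$, we have $B_I=\ell_I$, and $H$ vanishes wherever $\ell_I$ does. In particular, both vanish at $w_a$ and $w_b$. If $b=a+1$, only $z_a$ remains, and a multiple of $B_I$ matches $H$ there.

Let $b>a+1$. We first find $\gamma\ge0$ and $a<k<b$ such that $H':=H-\gamma\ell_I$ is nonnegative on $Z_I$ and zero at $w_k$. If $\ell_I(w_k)=0$ for some $a<k<b$, take that $k$ and $\gamma=0$. Otherwise, let $\gamma$ be the minimum of $H(w_j)/\ell_I(w_j)$ over $a<j<b$, and let $k$ attain it. Then $H'(w_j)\ge0$ for all $j\in I$. For $a<j<b$, the function $H'(\cdot,v_j)$ is convex, is zero at $u_{a-1}$, and is nonnegative at $u_{j-1}>u_{a-1}$. It is therefore nonnegative at $u_j$, that is, $H'(z_j)\ge0$. Similarly, $H'(u_a,\cdot)$ is convex, is zero at $v_b$, and is nonnegative at $v_{a+1}<v_b$. Hence $H'(z_a)\ge0$.

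Since $H'(w_k)=0$, convexity gives $H'\le0$ on the horizontal segment from the left edge of $R_I$ to $w_k$, and on the vertical segment from $w_k$ to the top edge. These segments are the top edge of $R_{[a,k]}$ and the left edge of $R_{[k,b]}$. Thus, $(H')^+$ satisfies the hypotheses of the claim on both rectangles. It also equals $H'$ on $Z_I=Z_{[a,k]}\cup Z_{[k,b]}$. Finally, $B_J$ vanishes on $Z_{[k,b]}$ if $J\subseteq[a,k]$, and it vanishes on $Z_{[a,k]}$ if $J\subseteq[k,b]$. Adding $\gamma B_I$ to the two combinations given by the induction hypothesis proves the claim.
\end{proof}

A \emph{partition} means a division of $\mathbb R$ into finitely many intervals, called cells, which may be single points. We write $\iota(y)$ for the index of the cell that contains $y$, counted from the left. The \emph{coarsened problem} is the ordinal problem for $\iota(X)$ and $\iota(Y)$.

\begin{lemma}\label{lem:step}
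If $\nu$ is feasible in \eqref{eq:pack} for a coarsened problem, then $h(y):=h_{\iota(y)}$ belongs to $\sH$, and $\int h\,dF_1-\int h\,dF_0=\sum_k\nu_kD_k$.
\end{lemma}

\begin{proof}
The equality is summation by parts. Let an interval $I$ meet the cells $a,\dots,b$. Pairs within one cell contribute nothing to $M_h(I)$. Hence
\[
A(I)-M_h(I)\ge\sum_{a\le i<j\le b}\tilde p_i\tilde q_j(1-h_j+h_i),
\]
where $\tilde p_i$ and $\tilde q_j$ are the masses of the cells intersected with $I$. The only masses in this sum that can differ from $p_i$ and $q_j$ are $\tilde p_a\in[0,p_a]$ and $\tilde q_b\in[0,q_b]$. The sum is bilinear in these two. Its values at the four extreme cases are $S([a,b])$, $S([a+1,b])$, $S([a,b-1])$, and $S([a+1,b-1])$, all of which are nonnegative.
\end{proof}

\begin{lemma}\label{lem:attain}
For outcomes in $\{1,\dots,n\}$, there are a separately concave copula $C$ and a vector $\nu$, feasible in \eqref{eq:pack}, such that $\Pr_C(X<Y)=\sum_k\nu_kD_k$.
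\end{lemma}

\begin{proof}
The case $n=1$ is trivial. If $p_kq_{k+1}=0$ for some $k$, merge categories $k$ and $k+1$. This does not change $\Pr_C(X<Y)$ for any $C$. By Lemma~\ref{lem:step}, a feasible vector for the merged problem yields one for the original problem with the same value. By induction on $n$, we may therefore assume that
\begin{equation}\label{eq:positive}
p_1,\dots,p_{n-1}>0\qquad\text{and}\qquad q_2,\dots,q_n>0 .
\end{equation}

The block $[k,k+1]$ now forces $\nu_k\le1$. Hence the dual linear programs \eqref{eq:pack} and \eqref{eq:cover} have optimal solutions $\nu$ and $c$ with the same value. Let $\sF:=\{I:c_I>0\}$. By complementary slackness, $S(I)=0$ for $I\in\sF$. Define
\[
K(u,v):=v-u+G_c(u,v).
\]
The constraints of \eqref{eq:cover} say that $K(z_k)\ge0$. Also, $K(z_0)=K(z_n)=0$. We will complete $\pi^c$ to an admissible distribution in which $K(z_k)=\Pr(Y\le k<X)$.

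\medskip\noindent\emph{Step 1: Any two members of $\sF$ are nested or disjoint.}
Otherwise, they have the form $J_1\cup J_2$ and $J_2\cup J_3$, where $J_1,J_2,J_3$ are nonempty adjacent sets of consecutive integers, in increasing order. Let $p(J)$ and $q(J)$ be the masses of a set $J$, and let $\bar h_p(J)$ and $\bar h_q(J)$ be the corresponding weighted averages of $h$. For $r<r'$, put
\[
T_{rr'}:=p(J_r)\,q(J_{r'})\,\{1-\bar h_q(J_{r'})+\bar h_p(J_r)\}.
\]
The masses here are positive by \eqref{eq:positive}. Since $0=S(J_1\cup J_2)=S(J_1)+S(J_2)+T_{12}$, we have $T_{12}\le0$. Likewise, $T_{23}\le0$. Moreover,
\[
0\le S(J_1\cup J_2\cup J_3)=S(J_1\cup J_2)+S(J_2\cup J_3)-S(J_2)+T_{13}\le T_{13}.
\]
It follows that $\bar h_q(J_3)\le1+\bar h_p(J_1)\le\bar h_q(J_2)$. Since $h$ is nondecreasing and $q_j>0$ on $J_2\cup J_3$, the function $h$ is constant on $J_2\cup J_3$. Then $T_{23}>0$, a contradiction.

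\medskip\noindent\emph{Step 2: Signs on rectangles.}
For $I=[a,b]\in\sF$, define a rectangle and a bilinear function by
\[
Q_I:=[u_{a-1},u_b]\times[v_{a-1},v_b],\qquad
f_I(u,v):=v-u+\sum_{J\in\sF,\ J\supseteq I}c_J\ell_J(u,v).
\]
Add a root element $\ast$ with $Q_\ast:=[0,1]^2$ and $f_\ast:=v-u$. We claim that
\begin{equation}\label{eq:signs}
\begin{gathered}
f_I\ge0\ \text{on the left and top edges of } Q_I,\\
f_I\le0\ \text{at the bottom right corner of } Q_I .
\end{gathered}
\end{equation}
This holds for the root. For $I\in\sF$, let $I'$ be the smallest member of $\sF$ that strictly contains $I$, or the root if there is none. By induction, suppose that \eqref{eq:signs} holds for $I'$. Note that $Q_I\subseteq Q_{I'}$ and $f_I=f_{I'}+c_I\ell_I$.

If $J\supseteq I$, then $\ell_J=B_J$ on $Q_I$. If $J\in\sF$ has $B_J(z_{a-1})>0$, then $J$ contains $a-1$ and $a$, so $J\supseteq I$ by Step~1. Thus, $f_I(z_{a-1})=K(z_{a-1})\ge0$. In the same way, $f_I(z_b)=K(z_b)\ge0$. These two points are the bottom left and top right corners of $Q_I$. The top left corner lies on the vertical segment from $z_{a-1}$ to the top edge of $Q_{I'}$. On this segment, $f_I=f_{I'}$ is affine and is nonnegative at both ends. This proves the first line of \eqref{eq:signs}.

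Suppose that $f_I$ were positive at the bottom right corner. Since $\ell_I$ vanishes at the other three corners, we could reduce $c_I$ slightly and keep $f_I\ge0$ at all four corners, and hence on $Q_I$. The constraints of \eqref{eq:cover} that involve $c_I$ concern points $z_k\in Q_I$, where $K\ge f_I$. They would continue to hold. As $A_I>0$, this contradicts the optimality of $c$, and \eqref{eq:signs} follows.

\medskip\noindent\emph{Step 3: $K\ge0$ at every path point.}
For a path point $x$, let $I(x)$ be the smallest $I\in\sF$ with $B_I(x)>0$, or the root if there is none. By \eqref{eq:positive}, $B_{[a,b]}(z_k)>0$ if and only if $a\le k<b$, and $B_{[a,b]}(w_k)>0$ if and only if $a<k<b$. By Step~1, the members of $\sF$ with $B_I(x)>0$ are therefore exactly those that appear in $f_{I(x)}$. Also, $x\in Q_{I(x)}$. The two factors of $\ell_J$ are never both negative at a path point, so $\ell_J\le B_J$ there. Consequently,
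\begin{equation}\label{eq:touch}
f_{I(x)}(x)=K(x),\qquad f_{I(x)}\le K\ \text{at every path point}.
\end{equation}

Fix $k$. By Step~1, either no member of $\sF$ ends at $k$, or none begins at $k$. In the first case, $I(w_k)=I(z_{k-1})$, so $f_{I(w_k)}(z_{k-1})\ge0$. The point $w_k$ lies on the vertical segment from $z_{k-1}$ to the top edge of $Q_{I(w_k)}$. Hence $K(w_k)\ge0$ by \eqref{eq:signs} and \eqref{eq:touch}. In the second case, $I(w_k)=I(z_k)$, and we use the horizontal segment from $z_k$ to the left edge.

\medskip\noindent\emph{Step 4: A separately convex extension.}
We construct a separately convex $K^*\ge0$ that vanishes on the edges $u=1$ and $v=0$ and agrees with $K$ at every path point.

Let $x=(u_x,v_x)$ be a path point with $K(x)>0$, and write $f:=f_{I(x)}$. For a bilinear function, $\Lambda:=ff_{uv}-f_uf_v$ is a constant, where subscripts denote derivatives, and
\begin{equation}\label{eq:det}
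f(u,v)f(u',v')-f(u,v')f(u',v)=\Lambda\,(u-u')(v-v').
\end{equation}
Applying this to the corners of $Q_{I(x)}$, which has positive area, and using \eqref{eq:signs} gives $\Lambda\ge0$.

Next, $f_u(x)<0<f_v(x)$. This is clear if $I(x)$ is the root. Otherwise, $f_{uv}<0$, and so $f_u(x)f_v(x)=f(x)f_{uv}-\Lambda<0$. If we had $f_u(x)>0>f_v(x)$, expanding $f$ around $x$ would show that it is positive at the bottom right corner, contrary to \eqref{eq:signs}.

Now define the separately convex function
\[
K_x(u,v):=\frac{f(u,v_x)^+\,f(u_x,v)^+}{f(x)} .
\]
It satisfies $K_x(x)=K(x)$. Every path point $(u,v)$ has $(u-u_x)(v-v_x)\ge0$, so \eqref{eq:det}, \eqref{eq:touch}, and Step~3 give $K_x\le f^+\le K$ there. In particular, $K_x(1,1)=K_x(0,0)=0$. By the signs of the derivatives, $f(u_x,1)>0$ and $f(0,v_x)>0$. Hence $f(1,v_x)\le0$ and $f(u_x,0)\le0$, so $K_x$ vanishes on the edges $u=1$ and $v=0$. Let $K^*$ be the maximum of zero and all the $K_x$.

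\medskip\noindent\emph{Step 5: Completing the table.}
The event $\{Y\le X\}$ is the event $\{Y<X+1\}$. Apply Lemma~\ref{lem:decomp} to the marginals of $(Y,X+1)$ on $\{1,\dots,n+1\}$ and to the function $(v,u)\mapsto K^*(u,v)$. The path points of that problem are ours with the coordinates exchanged. We obtain weights $d_{ab}\ge0$ such that the array
\[
\pi^-_{ij}:=p_iq_j\sum_{a\le j,\ b>i}d_{ab}\qquad(j\le i)
\]
gives mass $K(z_k)$ to $\{X>k,\,Y\le k\}$ and mass $K(w_k)$ to $\{X\ge k,\,Y\le k\}$. Its row and column sums are therefore
\begin{align*}
\sum_{j\le k}\pi^-_{kj}&=K(w_k)-K(z_k)=p_k-\{G_c(z_k)-G_c(w_k)\},\\
\sum_{i\ge k}\pi^-_{ik}&=K(w_k)-K(z_{k-1})=q_k-\{G_c(z_{k-1})-G_c(w_k)\}.
\end{align*}
Let $(X,Y)$ have probabilities $\pi^c_{ij}$ for $i<j$ and $\pi^-_{ij}$ for $i\ge j$. By \eqref{eq:margins}, the marginals are $p$ and $q$.

It remains to check Assumption~\ref{ass:si}. Fix $j\le n-1$. Whenever $p_i>0$,
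\begin{align*}
\Pr(Y>j\mid X=i)&=\sum_{l>j}q_l\sum_{a\le i,\ b\ge l}c_{[a,b]}&&\text{if } i\le j,\\
\Pr(Y>j\mid X=i)&=1-\sum_{l\le j}q_l\sum_{a\le l,\ b>i}d_{ab}&&\text{if } i\ge j .
\end{align*}
Both expressions are nondecreasing in $i$. The two ranges share the value $i=j$, and $p_j>0$. Hence the conditional probability is nondecreasing throughout. Likewise, fix $i\ge2$. Whenever $q_j>0$,
\begin{align*}
\Pr(X\ge i\mid Y=j)&=\sum_{l\ge i}p_l\sum_{a\le j,\ b>l}d_{ab}&&\text{if } j\le i,\\
\Pr(X\ge i\mid Y=j)&=1-\sum_{l<i}p_l\sum_{a\le l,\ b\ge j}c_{[a,b]}&&\text{if } j\ge i .
\end{align*}
Both expressions are nondecreasing in $j$, and $q_i>0$. The distribution is thus admissible, and $\Pr(X<Y)=\sum_Ic_IA_I=\sum_k\nu_kD_k$. Lemma~\ref{lem:copula} supplies the copula.
\end{proof}

\subsection{Proofs of the Theorems}

\subsection*{Proof of Theorem \ref{thm:ordinal}}

Let $C$ be a separately concave copula. Apply Lemma~\ref{lem:decomp} to $H(u,v)=u-C(u,v)$, which satisfies $H(u_i,v_j)=\Pr_C(X\le i,\,Y>j)$. By \eqref{eq:margins}, the resulting array $\pi^c$ has row sums $\Pr_C(X=k<Y)$ and column sums $\Pr_C(X<Y=k)$. Together with \eqref{eq:JL}, this gives
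\begin{equation}\label{eq:rearranged}
\sum_Ic_IA_I=\Pr_C(X<Y),\qquad \sum_Ic_IB_{Ik}=\Pr_C(X\le k<Y)\ge D_k .
\end{equation}
Hence every $\nu$ that is feasible in \eqref{eq:pack} satisfies
\[
\sum_k\nu_kD_k\le\sum_Ic_I\sum_k\nu_kB_{Ik}\le\Pr_C(X<Y).
\]
By Lemma~\ref{lem:attain}, equality holds for some $C$ and $\nu$. This and Lemma~\ref{lem:copula} prove the first assertion. The second follows from linear programming duality. \qed

\subsection*{Proof of Theorem \ref{thm:general}}

We first show that the bound is valid. Take an admissible distribution and $h\in\sH$, and suppose without loss of generality that $0\le h\le\bar h$. Fix $\epsilon,\eta>0$. Since $h$ and $F_0$ are bounded and monotone, there is a partition such that $h$ varies by at most $\epsilon$ on each cell, and each cell that is not a single point has $F_0$-mass at most $\epsilon$. In particular, the probability that $Y_0'<Y_1'$ with both in the same cell is at most $\epsilon$.

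Let $h_k$ be a value of $h$ on cell $k$, and let $\nu_k:=h_{k+1}-h_k$. For a block $I$ of the coarsened problem, let $\bar I$ be the union of its cells. Then
\begin{equation}\label{eq:almost}
\sum_k\nu_kB_{Ik}\le M_h(\bar I)+2\epsilon\le A(\bar I)+2\epsilon\le A_I+3\epsilon .
\end{equation}
Take the weights $c$ of \eqref{eq:rearranged} for the coarsened problem. They satisfy $\sum_Ic_IA_I\le\beta$, and the row and column sums of $\pi^c$ are at most $p_k$ and $q_k$. Call a block small if $A_I<\eta^2$, and large otherwise.

Fix $k$, and let $I=[a,b]$ be a small block with $a\le k<b$. Since $B_{Ik}\le A_I$, either $p_a+\dots+p_k<\eta$ or $q_{k+1}+\dots+q_b<\eta$. Let $a_0$ be the smallest left endpoint among blocks of the first kind. Their total contribution to $\sum_Ic_IB_{Ik}$ is at most the mass of $\pi^c$ in rows $a_0,\dots,k$, which is less than $\eta$. The same argument with columns applies to blocks of the second kind. Thus, small blocks contribute at most $2\eta$ at each $k$.

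Using \eqref{eq:almost} for the large blocks and $\sum_k\nu_k\le\bar h$ for the small ones, we obtain
\begin{align*}
\int h\,dF_1-\int h\,dF_0
&\le2\epsilon+\sum_k\nu_kD_k
\le2\epsilon+\sum_Ic_I\sum_k\nu_kB_{Ik}\\
&\le2\epsilon+(1+3\epsilon/\eta^2)\beta+2\eta\bar h .
\end{align*}
Letting $\epsilon\downarrow0$ and then $\eta\downarrow0$ shows that $\beta_L\le\beta$.

We next show that the bound is attained. For $m\ge1$, let $\iota_m$ index the partition into right-closed cells whose cut points are the multiples of $2^{-m}$ in $[-m,m]$. The events $O_m:=\{\iota_m(X)<\iota_m(Y)\}$ increase to $\{X<Y\}$. In the notation of the $m$th coarsened problem,
\begin{equation}\label{eq:Om}
\Pr_C(O_m)=1-\sum_k\{C(u_k,v_k)-C(u_{k-1},v_k)\}.
\end{equation}
Let $\beta_m$ be the minimum of \eqref{eq:Om} over separately concave copulas, and let $C_m$ attain it. The sequence $\beta_m$ is nondecreasing. By Theorem~\ref{thm:ordinal} and Lemma~\ref{lem:step}, $\beta_m\le\beta_L$.

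Copulas are Lipschitz with constant one in each argument. Hence a subsequence of $C_m$ converges uniformly to a copula $C$, which is separately concave. For fixed $l$, \eqref{eq:Om} gives, along this subsequence,
\[
\Pr_C(O_l)=\lim_m\Pr_{C_m}(O_l)\le\lim_m\beta_m\le\beta_L .
\]
Letting $l\to\infty$ gives $\Pr_C(X<Y)\le\lim_m\beta_m\le\beta_L$. By validity, both inequalities are equalities. This proves (i), and it also shows that $\beta_m\uparrow\beta_L$.

For (ii), separately concave copulas form a convex set, so the possible values form an interval. Assumption~\ref{ass:si} is unaffected by shifting one outcome or by exchanging the two. The upper endpoint follows by applying (i) to $(X+\delta,Y)$. For the lower endpoint,
\[
\inf_C\Pr_C(Y\le X+\delta)=\inf_{\epsilon>0}\,\inf_C\Pr_C(Y<X+\delta+\epsilon)
=\lim_{\epsilon\downarrow0}\beta_L(F_1,F_{0,\delta+\epsilon}),
\]
where the last step uses (i) and monotonicity in $\epsilon$. \qed

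\subsection*{Proof of Theorem \ref{thm:closed}}

Define a measure $\nu$ by
\[
d\nu=\one(D>0)\Bigl\{\one(y\le s)\frac{dF_0}{F_0}+\one(y>t)\frac{dF_1}{1-F_1}\Bigr\},
\]
so that $\int D\,d\nu=\beta_{s,t}$. The function $B(I,y)$ vanishes unless $y\in I$, and its two factors are at most $F_0(y)$ and $1-F_1(y)$. Hence, for every interval $I$,
\begin{align*}
\int B(I,y)\,d\nu(y)&\le\Pr(E_I,\,Y_0'\le s)+\Pr(E_I,\,Y_1'>t)\\
&=A(I)+\Pr(E_I,\,Y_0'\le s,\,Y_1'>t)-\Pr(E_I,\,Y_0'>s,\,Y_1'\le t).
\end{align*}
If the second term in the last line is positive, then $I\supseteq[s,t]$. In that case, \eqref{eq:balance} shows that the last probability equals $F_0(s)\{1-F_1(t)\}$, which is at least the second term. The integral is therefore at most $A(I)$ in all cases. By \eqref{eq:fubini}, every restriction of $\nu$ with finite mass yields a member of $\sH$. Monotone convergence gives $\beta_L\ge\beta_{s,t}$.

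Now impose (i) and (ii). Let $g_F(v):=\psi_F(v)-\kappa(1-v)$ for $v\le F_1(s)$, and $g_F(v):=0$ for larger $v$. By (i) and continuity, $g_F\ge0$ and $g_F\{F_1(s)\}=0$. Hence $g_F$ is continuous and convex on $[0,1]$, and it vanishes near one. Similarly, let $g_B(u):=\psi_B(u)-\kappa u$ for $u\ge F_0(t)$, and $g_B(u):=0$ otherwise. With $\mu_F$ and $\mu_B$ denoting the second derivatives, as measures on $(0,1)$,
\[
g_F(v)=\int(r-v)^+\,d\mu_F(r),\qquad g_B(u)=\int(u-r)^+\,d\mu_B(r).
\]
Conditions (i) and (ii) imply that, everywhere on $\mathbb R$,
\begin{equation}\label{eq:contcover}
D\le\kappa F_0(1-F_1)+F_0\,g_F(F_1)+(1-F_1)\,g_B(F_0).
\end{equation}

The right side is a mixture of the functions $B(I,\cdot)$. Indeed, $F_0(1-F_1)=B(\mathbb R,\cdot)$. For $I=(-\infty,F_1^{-1}(r)]$, we have $B(I,\cdot)=F_0(r-F_1)^+$ and $A(I)=\int(r-F_1)^+dF_0$. The last term in \eqref{eq:contcover} is handled symmetrically. Since the marginals are continuous, \eqref{eq:fubini} holds for every $h\in\sH$, with its Stieltjes measure in place of $\nu$. Integrating \eqref{eq:contcover} against that measure and using $M_h(I)\le A(I)$ gives
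\begin{align*}
\beta_L&\le\kappa A(\mathbb R)+\int g_F(F_1)\,dF_0+\int g_B(F_0)\,dF_1\\
&=\beta_{s,t}+\kappa\bigl\{A(\mathbb R)-\Pr(E_{\mathbb R},\,Y_0'\le s)-\Pr(E_{\mathbb R},\,Y_1'>t)\bigr\}.
\end{align*}
The expression in braces is zero by \eqref{eq:balance}. \qed

\subsection*{Proof of Theorem \ref{thm:inference}}

By \citet{Massart90}, each of $\sup_y(\hat F_d-F_d)$ and $\sup_y(F_d-\hat F_d)$ exceeds $\epsilon$ with probability at most $\exp(-2N_d\epsilon^2)$, provided that this number is at most $1/2$. Thus, with probability at least $1-\alpha$, we have $\tilde F_0\le F_0$ and $\tilde F_1\ge F_1$. On this event, $\tilde F_0^{-1}(u)<\tilde F_1^{-1}(v)$ implies $F_0^{-1}(u)<F_1^{-1}(v)$. Taking probabilities under a separately concave copula and minimizing over such copulas gives $\hat\beta_L\le\beta_L$, by Theorems~\ref{thm:ordinal} and~\ref{thm:general}.

For consistency, let $\hat\beta_m$ be the minimum of \eqref{eq:Om} when the marginals are $\tilde F_0$ and $\tilde F_1$, with $\pm\infty$ assigned to the two extreme cells. Then $\hat\beta_L\ge\hat\beta_m$. For fixed $m$, the expression \eqref{eq:Om} is Lipschitz in the $u_k$ and $v_k$, uniformly in $C$. Hence $\hat\beta_m\to\beta_m$ in probability. Since $\beta_m\uparrow\beta_L$ and $\Pr(\hat\beta_L>\beta_L)\le\alpha\to0$, the result follows. \qed

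\end{document}
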